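# A Gap Theorem for Petrie's Conjecture in Rank One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Petrie's conjecture for circle actions whose equivariant first Pontryagin class is a positive definite quadratic form that somewhere exceeds 5/6 of its value for the linear model. We apply this to actions of Pin(2), SU(2) and SO(3), and to homotopy quadrics.

## 1. Introduction

Let $M$ be a closed smooth manifold with integral cohomology ring $\mathbf Z[x]/(x^{n+1})$, $\deg x=2$, $n\ge2$. We call $M$ a cohomology $\mathbf{CP}^n$, and write $p_1(M)=bx^2$. Petrie [17] conjectured that if $M$ is homotopy equivalent to $\mathbf{CP}^n$ and carries a nontrivial smooth circle action, then
$$p(M)=(1+x^2)^{n+1}.\tag{1.1}$$

This is known for $n\le4$ [5][12], for actions with at most four fixed components [15], for actions preserving a stable complex structure with $c_1=(n+1)x$ [10], and for effective actions of tori of rank greater than $(n+2)/4$ [8].

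The work closest to ours is Dessai's [6][7]. He considered almost effective, cohomologically trivial actions of $\mathrm{Pin}(2)$, with a fixed point if $n$ is odd. Using Jacobi functions, he showed that $b\le n+1$, that $b=n+1$ implies (1.1), and that the conjecture holds for such actions when $n<12$.

The problem we study is what happens when $b<n+1$. Under Dessai's hypotheses we prove that
$$b>\tfrac56(n+1)\quad\Longrightarrow\quad p(M)=(1+x^2)^{n+1}.$$
For $n$ even this applies to every nontrivial action of $SU(2)$ or $SO(3)$. If $b>0$, we also show that (1.1) follows from an inequality on the weights at a single fixed point.

Both statements come from one theorem on circle actions. The equivariant class $p_1$ is a binary quadratic form $q$, and the linear action with the same Hopf weights has its own form $q_0$. *If $q$ is positive definite, then either (1.1) holds or $q\le\frac56q_0$ everywhere.*

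This falls short of the full conjecture. We prove nothing when $q$ is not positive definite, or when $q\le\frac56q_0$.

Some of our tools are borrowed. Comparing $M$ with its linear model by a pushforward is Petrie's idea, carried out by him in K-theory. Placing equivariant classes over an elliptic curve is due to Grojnowski [9] and Rosu [18]. We remove poles at torsion points by Liu's modularity argument [14] (cf. [4][6]). The additional ingredient is an isogeny identity for the Weierstrass $\sigma$ function. Isogenies enter elliptic cohomology for a different purpose in [1].

### 1.1. Outline

In section 2 we fix notation for the fixed point data and for theta functions.

In section 3 we show that the fixed point data define a regular section of a line bundle on a reducible curve in $E\times E$, where $E$ is any elliptic curve. By Theorem 3.3 this section extends to a theta function $\Psi$, which determines $p(M)$.

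In section 4 we do three things. We prove an identity between the functions $\Psi$ for isogenous curves. We deduce that $\Psi$ vanishes only on translates of elliptic curves. We then list these translates and obtain the main result, Theorem 4.4.

In section 5 we specialize to nonabelian groups and to quadrics.

## 2. Set-up

Basic references: for localization we use [2], for the equivariant index theorem [3], and for line bundles on abelian varieties [16]. We write $G$ for the circle. Cohomology has rational coefficients unless indicated otherwise.

**Definition 2.1.** *A closed connected oriented smooth manifold $M$ with a class $x\in H^2(M;\mathbf Z)$ is admissible if $H^*(M)=\mathbf Q[x]/(x^{n+1})$ with $n\ge2$, and there is an integer $b$ such that $p_1(M)=bx^2$ rationally and $w_2(M)=bx$ mod 2. Its degree is $d=\int_Mx^n$.*

Since $p_1\equiv w_2^2$ mod 2, a cohomology $\mathbf{CP}^n$ is admissible, of degree $\pm1$. *From now on $M$ is admissible and carries a nontrivial smooth $G$ action.*

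*Notations:*

(i) Let $L$ be the line bundle with $c_1(L)=x$. The action lifts to $L$ [11], and we also write $x$ for its equivariant Chern class. Let $u$ generate $H_G^2(pt)$. Then $H_G^*(M)$ is free over $\mathbf Q[u]$ with basis $1,x,\dots,x^n$.

(ii) Let $F_i$ be the fixed components, and write $x|_{F_i}=x_i+a_iu$. By localization, $x$ generates $H^*(M^G)$ after setting $u=1$. Hence the Hopf weights $a_i$ are distinct integers, and
$$H^*(F_i)=\mathbf Q[x_i]/(x_i^{n_i+1}),\qquad\sum_i(n_i+1)=n+1.$$
There are at least two components.

(iii) Give the normal bundle $N_i$ of $F_i$ the complex structure with positive weights, and orient $F_i$ accordingly. Let $\nu+wu$ run over the equivariant Chern roots of $N_i$, and $\pm y$ over the formal roots of $TF_i$. Put $d_i=\int_{F_i}x_i^{n_i}$, a nonzero integer.

(iv) Since $n\geq2$, there is a unique quadratic form $q$ with $p_1^G(M)=q(x,u)$. Thus $q(1,0)=b$, and on $F_i$
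$$q(x_i+a_iu,u)=\sum y^2+\sum(\nu+wu)^2.\tag{2.1}$$
In particular $q(a_i,1)=\sum w^2$. We put
$$q_0=\sum_j(n_j+1)(x-a_ju)^2,\qquad Q=q_0-q.$$

Changing the lift, or composing the action with a covering $G\to G$, changes $q$ and $q_0$ by the same linear substitution. This affects none of our statements. So we assume that the symmetric matrix of $q$ has integer entries.

### 2.1. Theta functions

Let $\Lambda\subset\mathbf C$ be a lattice, $E=\mathbf C/\Lambda$, and $A=E\times E$, with coordinates $v=(x,u)$. The Weierstrass function $\sigma=\sigma_\Lambda$ satisfies
$$\sigma(z+\lambda)=\epsilon(\lambda)e^{\eta(\lambda)(z+\lambda/2)}\sigma(z),\qquad\lambda\in\Lambda,$$
where $\eta$ is additive, and $\epsilon(\lambda)$ is $1$ on $2\Lambda$ and $-1$ otherwise. Also
$$\log\frac z{\sigma(z)}=\sum_{r\ge2}G_{2r}(\Lambda)\frac{z^{2r}}{2r},\tag{2.2}$$
where the $G_{2r}$ are the Eisenstein series.

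Let $P$ be a binary quadratic form with integer matrix. We use the same letter for its bilinear form. Let $\mathcal L_P$ be the line bundle on $A$ whose sections satisfy
$$f(v+\lambda m)=\epsilon(\lambda)^{P(m)}e^{\eta(\lambda)P(m,\,v+\lambda m/2)}f(v),\qquad\lambda\in\Lambda,\ m\in\mathbf Z^2.\tag{2.3}$$
These rules are consistent. Indeed $\sigma(\alpha x+\beta u)$ satisfies them for $P=(\alpha x+\beta u)^2$, and every $P$ is an integer combination of $x^2$, $u^2$ and $(x-u)^2$.

The Hermitian form of $\mathcal L_P$ is $P(v,\bar v)$ divided by the covolume of $\Lambda$. We need two standard facts [16].

* A line bundle on $A$ with a nonzero section has a positive semidefinite Hermitian form.
* If $P$ is positive definite, then $H^0(A,\mathcal L_{-P})=H^1(A,\mathcal L_{-P})=0$.

## 3. Pushing Forward to the Linear Model

Put
$$\Theta(x,u)=\prod_j\sigma(x-a_ju)^{n_j+1}\in H^0(A,\mathcal L_{q_0}),$$
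and let $C\subset A$ be its zero scheme. Let $\tilde C_i\subset\mathbf C^2$ be the thickened line $(x-a_iu)^{n_i+1}=0$. Through $x_i=x-a_iu$, a function on $\tilde C_i$ is the same thing as a function of $u$ with values in $H^*(F_i;\mathbf C)$. Define
$$\Omega_i=\prod\frac y{\sigma(y)}\prod\frac1{\sigma(\nu+wu)},\qquad\psi_i=d_i\,\frac{\Theta(x_i+a_iu,u)}{x_i^{n_i+1}}\,\Omega_i.$$
Here $\Theta$ is divided by $x_i^{n_i+1}$ before restricting to $\tilde C_i$. For any holomorphic $g$ we then have
$$\mathop{\rm Res}_{x=a_iu}\frac{g\,\psi_i}{\Theta}\,dx=\int_{F_i}g(x_i+a_iu,u)\,\Omega_i.\tag{3.1}$$

Call $u$ *special* if $wu\in\Lambda$ for some normal weight $w$, or if $(a_i-a_j)u\in\Lambda$ for some $i\ne j$. The special values give finitely many torsion points of $E$.

### 3.1. Gluing the fixed point data

**Lemma 3.1.** *Over the nonspecial values of $u$, the $\psi_i$ define a nowhere vanishing section $\psi$ of $\mathcal L_Q|_C$.*

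Proof: Over these values, $C$ is the disjoint union of the quotients of the $\tilde C_i$ by the translations $\lambda m_i$, where $m_i=(a_i,1)$. Each $\psi_i$ is holomorphic and invertible there.

Such a translation fixes $x_i$ and sends $u$ to $u+\lambda$. It multiplies $\Omega_i$ by
$$\epsilon(\lambda)^{\sum w}\exp\Big(-\eta(\lambda)\sum w(\nu+wu+w\lambda/2)\Big).$$
Differentiating (2.1) in $u$ gives $\sum w(\nu+wu)=q(m_i,v)$ on $\tilde C_i$. Also $\sum w\equiv\sum w^2=q(m_i)$ mod 2. Hence $\Omega_i$ obeys (2.3) with $P=-q$ and $m=m_i$. So $\psi_i$ obeys it with $P=Q$. $\Box$

**Lemma 3.2.** *The section $\psi$ extends regularly to all of $C$.*

Proof: Fix a special $u_0\in\mathbf C$. It is a rational multiple of a primitive vector of $\Lambda$. The $\psi_i$ are unchanged when $x,u,\Lambda$ are rescaled together. So we may assume that $\Lambda=\mathbf Z+\tau\mathbf Z$ and $u_0\in\mathbf Q$. Write $\mathbf e(z)=\exp(2\pi\sqrt{-1}z)$ and $t=\mathbf e(\tau)$.

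Let $\mathcal O$ be the ring of holomorphic germs at $u_0$. Let $B$ be the product of the local rings of $C$ at its points over $u_0$. These points have real $x$ coordinates, so we may regard them as points of the cylinder $\mathbf C/\mathbf Z$. By Weierstrass preparation, $B$ is a free $\mathcal O$-module spanned by powers of $\mathbf e(x)$, and the residue pairing identifies $\Theta^{-1}B\,dx$ with its dual.

By (2.3), multiplication by $\mathbf e(bx/2)e^{\eta(1)q/2}$ turns sections of $\mathcal L_{-q}$ into functions of period 1 in $x$. So it suffices to show that for every $k\in\mathbf Z$ the function
$$I_k(u)=\sum_i\mathop{\rm Res}_{x=a_iu}\mathbf e\big((k+\tfrac b2)x\big)\,e^{\eta(1)q/2}\,\frac{\psi_i}\Theta\,dx$$
is holomorphic at $u_0$.

Put
$$\vartheta(z)=e^{-\eta(1)z^2/2}\sigma(z)=\frac{\sin\pi z}\pi\prod_{r\ge1}\frac{(1-t^r\mathbf e(z))(1-t^r\mathbf e(-z))}{(1-t^r)^2}.$$
By (2.1) and (3.1),
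$$I_k(u)=\sum_i\int_{F_i}\mathbf e\big((k+\tfrac b2)(x_i+a_iu)\big)\prod\frac y{\vartheta(y)}\prod\frac1{\vartheta(\nu+wu)}.$$
Since $w_2=bx$, the manifold $M$ has a spin$^c$ structure with determinant $L^b$, on which a double cover of $G$ acts. By the fixed point formula [3], the expansion of $I_k$ in $t$ is a constant times the equivariant index of its Dirac operator twisted by
$$L^k\otimes\bigotimes_{r\ge1}\mathrm{Sym}_{t^r}(TM\otimes\mathbf C-\mathbf C^{2n}).$$
Each coefficient is therefore a virtual character, and is entire in $u$.

Now fix $\rho$ with $|\mathbf e(\tau)|<\rho<1$. Since $u_0$ is real, the infinite products converge and have no zeros for $|t|<\rho$ and $u$ near $u_0$. So for large $s$, the function $(u-u_0)^sI_k$ is holomorphic in $(u,t)$ there. All its Taylor coefficients in $t$ are divisible by $(u-u_0)^s$, hence so is the function. $\Box$

### 3.2. From the curve to the surface

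Let $\pm z_1,\dots,\pm z_n$ be the formal roots of $TM$.

**Theorem 3.3.** *Suppose that $q$ is positive definite. For every lattice $\Lambda$ there is a unique $\Psi=\Psi_\Lambda\in H^0(A,\mathcal L_Q)$ restricting to $\psi$. It satisfies*
$$\Psi(a_iu,u)=d_i\,\frac{\prod_{j\ne i}\sigma((a_i-a_j)u)^{n_j+1}}{\prod\sigma(wu)},\tag{3.2}$$
*and, in $H^*(M;\mathbf C)$,*
$$\prod_{j=1}^n\frac{z_j}{\sigma(z_j)}=\frac{\Psi(x,0)}d\left(\frac x{\sigma(x)}\right)^{n+1}.\tag{3.3}$$
*In particular $\Psi(0,0)=d\neq0$.*

Proof: Multiplication by $\Theta$ gives an exact sequence
$$0\to\mathcal L_{-q}\to\mathcal L_Q\to\mathcal L_Q|_C\to0.$$
Since $\mathcal L_{-q}$ has no $H^0$ or $H^1$, the section $\Psi$ exists and is unique. Setting $x_i=0$ in $\psi_i$ gives (3.2).

Fix a small circle about $x=0$, and let $u$ be much smaller. By (3.1),
$$\frac1{2\pi\sqrt{-1}}\oint\frac{x^k\Psi}\Theta\,dx=\sum_i\int_{F_i}(x_i+a_iu)^k\,\Omega_i.$$
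By localization, the expansion of the right hand side at $u=0$ is the equivariant integral of $x^k\prod z_j/\sigma(z_j)$ over $M$. Letting $u\to0$, we get
$$\mathop{\rm Res}_{x=0}\frac{x^k\Psi(x,0)}{\sigma(x)^{n+1}}\,dx=\int_Mx^k\prod\frac{z_j}{\sigma(z_j)}.$$
These equalities for $0\le k\le n$ are (3.3). $\Box$

## 4. Isogenies

Throughout this section we assume:

(∗) *$q$ is positive definite, and $q(v)>\frac56q_0(v)$ for some $v\in\mathbf R^2$.*

Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the three lattices containing $\Lambda$ with index 2. A point of $\Lambda$ lies in all three. Any other point of $\frac12\Lambda$ lies in exactly one. Comparing Weierstrass products, we get
$$\sigma_{\Lambda_1}\sigma_{\Lambda_2}\sigma_{\Lambda_3}=\sigma_\Lambda^2\,\sigma_{\Lambda/2}.\tag{4.1}$$

**Theorem 4.1.** *For every lattice $\Lambda$, the following identity holds on $\mathbf C^2$:*
$$\Psi_{\Lambda_1}\Psi_{\Lambda_2}\Psi_{\Lambda_3}=\Psi_\Lambda^2\,\Psi_{\Lambda/2}.$$

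Proof: Write $Q=rx^2+r'u^2+r''(x-u)^2$. For each lattice, $\Psi$ transforms like $\sigma(x)^r\sigma(u)^{r'}\sigma(x-u)^{r''}$. So by (4.1), the two sides of the identity are sections of the same line bundle on $A=\mathbf C^2/\Lambda^2$. Each $\Lambda_j$ has half the covolume of $\Lambda$. Hence this bundle has the same Hermitian form as $\mathcal L_{6Q}$.

Let $R$ be the difference of the two sides. Each $\psi_i$ is a product of values of $\sigma$, their inverses, and a factor independent of the lattice. By (4.1), $R$ vanishes on every $\tilde C_i$, and therefore on $C$.

Thus $R/\Theta$ is a holomorphic section of a bundle whose Hermitian form corresponds to
$$6Q-q_0=5q_0-6q.$$
By (∗) this form is not positive semidefinite. So $R=0$. $\Box$

The next lemma uses a degree count familiar from the study of torsion points on curves [13].

**Lemma 4.2.** *Every irreducible component $Y\subset A$ of the zero divisor of $\Psi_\Lambda$ is a translate of an elliptic curve.*

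Proof: By Theorem 4.1, one of the $\Psi_{\Lambda_j}$ vanishes on $Y$. Repeating this, we find lattices $\Lambda^{(r)}\supset\Lambda$ of index $2^r$ such that $\Psi_{\Lambda^{(r)}}$ vanishes on $Y$.

Let $\pi_r:A\to A_r$ be the corresponding isogeny. Let $D_r$ be the zero divisor of $\Psi_{\Lambda^{(r)}}$, and $H_r$ the class of $\mathcal L_{x^2+u^2}$ on $A_r$. Then $\pi_r^*H_r$ is numerically $2^rH_0$, while $D_r\cdot H_r=\operatorname{tr}Q$ does not depend on $r$.

Let $\delta_r$ be the degree of $Y\to\pi_r(Y)$. Since $\pi_r(Y)$ is a component of $D_r$,
$$2^r\le2^r\,Y\cdot H_0=\delta_r\,\pi_r(Y)\cdot H_r\le\delta_r\operatorname{tr}Q.$$
But $\delta_r$ is the order of the stabilizer of $Y$ in $\ker\pi_r$. So the stabilizer of $Y$ in $A$ is an infinite algebraic subgroup. It contains an elliptic curve, of which $Y$ is a translate. $\Box$

### 4.1. The zero divisor

We now fix $\Lambda$ with the following three properties, which exclude only countably many homothety classes.

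* $E$ has no complex multiplication.
* $G_{2r}(\Lambda)\ne0$ for all $r\ge2$.
* The values $e_1,e_2,e_3$ of $\wp$ at the points $h_1,h_2,h_3$ of order 2 satisfy no rational linear relation other than multiples of $e_1+e_2+e_3=0$.

Put $\ell=\max a_i-\min a_i>0$ and $a_*=\frac12(\max a_i+\min a_i)$.

**Lemma 4.3.** *Every component of the zero divisor of $\Psi$ is either a fiber $u=z$ with $z\ne0$ in $E$, or one of the three curves $x-a_*u=h_j$. The second kind occurs only if $a_*\in\mathbf Z$.*

Proof: By Lemma 4.2 and the absence of complex multiplication, a component has the form
$$\alpha x+\beta u=z,$$
with $\alpha\ge0$ and $\beta$ coprime integers and $z\in E$. We have $z\ne0$ because $\Psi(0,0)\ne0$.

Suppose that $\alpha>0$. Taking for $a_i$ the largest or the smallest Hopf weight, we can arrange that $s=\alpha a_i+\beta$ satisfies
$$|s|\ge\alpha\ell/2.$$
If $su=z$, then $\Psi(a_iu,u)=0$. By (3.2), $(a_i-a_j)u=0$ in $E$ for some $j\ne i$. So every solution $u$ has order at most $\ell$.

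In particular $z$ has some finite order $m\ge2$, and we can write $z=\omega/m$ with $\omega\in\Lambda$ primitive. The solution $u=\omega/(ms)$ has order $m|s|$. Hence
$$m\alpha\ell/2\le m|s|\le\ell.$$
This forces $m=2$, $\alpha=1$, and $\max_i|a_i+\beta|=\ell/2$. The last equality says that $\beta=-a_*$. $\Box$

We now state the main theorem. Let $\rho^m$ denote the real 2-dimensional representation of $G$ of weight $m$.

**Theorem 4.4.** *Let $M$ be admissible of degree $d$, with a nontrivial smooth circle action satisfying* (∗). *Then there is an integer $k\ge0$ such that $2^k$ divides $d$ and, rationally,*
$$p(M)=\frac{(1+x^2)^{n+1+k}}{(1+4x^2)^k}.$$
*If $d$ is odd, then $p(M)=(1+x^2)^{n+1}$, and the virtual representation*
$$\sum_{j\ne i}(n_j+1)\rho^{|a_i-a_j|}-N_i|_{pt}\tag{4.2}$$
*is the same for all fixed components $F_i$.*

Proof: Let $k_j\geq 0$ be the multiplicity of the curve $x-a_*u=h_j$ in the divisor of $\Psi$. Put $c=Q(1,0)=n+1-b$.

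The function $\Psi(x,0)/\sigma(x)^c$ is elliptic. By Lemma 4.3 its divisor is $\sum k_j[h_j]-c[0]$. So $c=k_1+k_2+k_3$, and
$$\Psi(x,0)^2=d^2\sigma(x)^{2c}\prod_j(\wp(x)-e_j)^{k_j}=d^2\Big(1-\sum_jk_je_j\,x^2+\cdots\Big).$$
On the other hand, (2.2) has no quadratic term. Since $n\ge2$, (3.3) gives $\Psi(x,0)=d+O(x^3)$. Thus $\sum k_je_j=0$. By the choice of $\Lambda$, all the $k_j$ equal one integer $k$, and
$$b=n+1-3k.\tag{4.3}$$

Let $S(z)=\sigma(2z)/(2\sigma(z))$. This function is entire, has simple zeros exactly at the $h_j$, and has $S(0)=1$. So $V=\Psi/S(x-a_*u)^k$ is a nonzero holomorphic section of $\mathcal L_P$, where
$$P=Q-3k(x-a_*u)^2.$$
The form $P$ is positive semidefinite and has no $x^2$ term. It is therefore a multiple of $u^2$. Hence $V$ is $\Lambda$-periodic in $x$, and so is independent of $x$:
$$\Psi(x,u)=V(u)\,S(x-a_*u)^k,\qquad V(0)=d.\tag{4.4}$$

Substituting this into (3.3), we get
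$$\prod_j\frac{z_j}{\sigma(z_j)}=\left(\frac x{\sigma(x)}\right)^{n+1+k}\left(\frac{2x}{\sigma(2x)}\right)^{-k}.$$
Take logarithms and use (2.2). Since $G_{2r}(\Lambda)\ne0$,
$$\sum_jz_j^{2r}=(n+1+k-4^rk)\,x^{2r}$$
for all $r\ge2$. For $r=1$ this is (4.3). The formula for $p(M)$ follows.

Next we prove the divisibility. We may assume $k>0$. Restrict (4.4) to $x=a_iu$ with $a_i$ maximal. By (3.2),
$$V(u)=\pm2^kd_i\prod_{m\ge1}\sigma(mu)^{r_m},$$
where the integers $r_m$ are almost all zero and have sum zero. Hence $d=\pm2^kd_i\prod m^{r_m}$. For a prime $p$, the $p$-adic valuation of $\prod m^{r_m}$ is
$$\sum_{s\ge1}\ \sum_{p^s\mid m}r_m.$$
The inner sum is the order of the entire function $V$ at a point of order $p^s$, so it is nonnegative. Thus $\prod m^{r_m}$ is an integer, and $2^k$ divides $d$.

Finally let $d$ be odd. Then $k=0$, and the right hand side of (3.2) equals $V(u)$ for every $i$. The functions $\sigma(mu)$, $m\ge1$, are multiplicatively independent modulo constants, as one sees from their zeros. So (4.2) does not depend on $i$. $\Box$

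## 5. Applications

### 5.1. Nonabelian groups

**Definition 5.1.** *The circle action is centered if there is a diffeomorphism $h$ of $M$ such that $h(g\cdot m)=g^{-1}\cdot h(m)$ for $g\in G$, $h^*x=x$, and $h(F_i)=F_i$ for some $i$.*

**Lemma 5.2.** *(i) If $n$ is even, the last condition follows from the first two.*

*(ii) For a centered action, $q$ is positive definite if and only if $b>0$.*

Proof: Under the first two conditions, $h$ induces an automorphism of $H_G^*(M)$ with $u\mapsto-u$ and $x\mapsto x-su$ for some $s$. This automorphism fixes $p_1^G(M)$. On the fixed components, $h$ acts by $a\mapsto s-a$ and preserves dimensions. If it preserves no component, then the components are paired off, so $n+1=\sum(n_i+1)$ is even. This proves (i).

Suppose that $h(F_i)=F_i$, and choose the lift with $a_i=0$. Then $s=0$, so $q(x,-u)=q(x,u)$. By (2.1),
$$q=bx^2+\Big(\sum w^2\Big)u^2,$$
where $w$ runs over the weights of $N_i$. This proves (ii). $\Box$

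**Theorem 5.3.** *Let $M$ be a cohomology $\mathbf{CP}^n$ with a nontrivial centered circle action. Suppose that one of the following holds:*

*(i) $b>\frac56(n+1)$;*

*(ii) $b>0$, and at some fixed component $F_i$,*
$$\sum w^2>\tfrac56\sum_j(n_j+1)(a_i-a_j)^2.$$

*Then $p(M)=(1+x^2)^{n+1}$, and (4.2) is independent of $i$.*

Proof: By Lemma 5.2, $q$ is positive definite. Condition (∗) holds with $v=(1,0)$ in case (i), and with $v=(a_i,1)$ in case (ii). Now apply Theorem 4.4 with $d=\pm1$. The integral cohomology has no torsion, so the formula for $p(M)$ holds integrally. $\Box$

**Corollary 5.4.** *Let $\mathrm{Pin}(2)$, $SU(2)$ or $SO(3)$ act smoothly, with finite kernel, on a cohomology $\mathbf{CP}^n$, and trivially on its cohomology. If $n$ is odd, assume that the normalizer of a maximal torus has a fixed point. Then either $p(M)=(1+x^2)^{n+1}$ or $b\le\frac56(n+1)$.*

Proof: Take for $h$ an element of the normalizer which inverts the maximal torus. By Lemma 5.2(i), or by the fixed point, the action of that torus is centered. $\Box$

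**Corollary 5.5.** *Consider a nontrivial centered action on a cohomology $\mathbf{CP}^n$ with $b>0$. If the normal representation at one fixed point agrees with that of the linear model, then this holds at every fixed point, and $p(M)=(1+x^2)^{n+1}$.*

Proof: Condition (ii) of Theorem 5.3 holds at that point, and (4.2) vanishes there. $\Box$

### 5.2. Quadrics

The case $k=1$ of Theorem 4.4 is the Pontryagin class of the complex quadric of odd dimension $n$.

**Corollary 5.6.** *Let $M$ be a closed smooth manifold homotopy equivalent to the complex quadric of odd dimension $n\ge5$. If $M$ has a nontrivial circle action satisfying* (∗), *then*
$$p(M)=(1+x^2)^{n+2}/(1+4x^2).$$

Proof: The integral groups $H^2$ and $H^4$ are generated by $x$ and $x^2$, and $H^3=0$. So $M$ is admissible, of degree $\pm2$, and Theorem 4.4 gives $k\le1$. By homotopy invariance $w_2=x$, so $b$ is odd. Since $n+1$ is even, (4.3) gives $k=1$. $\Box$
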